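\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title[A short proof of constancy]{A short proof of constancy for special families of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\Pd}{\dim_{\mathbf{p}}}
\newcommand{\Bd}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\LBd}{\underline{\dim}_{\mathrm{B}}}
\newcommand{\MBd}{\underline{\dim}_{\mathrm{MB}}}
\newcommand{\mH}{\mathfrak{m}_{\mathrm{H}}}
\newcommand{\mB}{\mathfrak{m}_{\mathrm{B}}}
\newcommand{\mP}{\mathfrak{m}_{\mathbf{p}}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\spt}{\operatorname{spt}}

\numberwithin{equation}{section}
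\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\begin{abstract}
Project an analytic set in $\R^n$ onto the $m$-planes which contain a fixed $l$-plane. F\"assler and Orponen proved that almost every such projection has the largest Hausdorff and packing dimensions that occur in the family. We give a short proof of their theorems, including the statements on upper box dimension and Baire category. All the geometry is contained in one elementary estimate at a single scale.
\end{abstract}

\maketitle

\section{Introduction}

The Hausdorff dimension of a typical orthogonal projection of an analytic set is determined by the Hausdorff dimension of the set. For packing dimension no such formula holds, but K. Falconer and J. Howroyd \cite{FH} showed that the projections still have a common dimension almost surely. In 2012, K. F\"assler and T. Orponen \cite{FO} proved constancy theorems of this kind for certain thin families of projections, such as those onto the vertical planes in $\R^3$. For these families, even the Hausdorff dimension of the projections cannot be read off from that of the set.

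The purpose of this note is to give a simpler proof of their theorems. The argument in \cite{FO}, which is the only one we have found in the literature, uses a different method for each dimension. For Hausdorff dimension, it controls the $L^2$-norms of mollified measures by means of the Fourier transform, the maximal function, a comparison of energies on slices, and an $L^2$ projection theorem. For upper box dimension, it uses a discrete Marstrand theorem for $(\delta,k)$-sets and volume estimates on the Grassmannian. For packing dimension, it uses the Joyce--Preiss theorem \cite{JP} on subsets of finite packing measure, a pull-back of that measure, and a lemma from \cite{Or}. Below, one estimate, Lemma \ref{key}, replaces the first two methods, and Baire's theorem replaces the third. No result of \cite{FO} is assumed.

Let us fix the setting. Let $0<l<m<n$ be integers, and put $k:=m-l$. We write $G:=G(n-l,k)$ for the Grassmannian of $k$-dimensional subspaces of $\R^{n-l}$. It carries the invariant probability measure $\gamma$ and the metric $\|\pi_V-\pi_W\|$, where $\pi_V$ is the orthogonal projection onto $V$. Each $V\in G$ determines the $m$-plane $\V:=V\times\R^l\subset\R^n$, and the orthogonal projection onto $\V$ is
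\[
\pi_{\V}(x,h)=(\pi_Vx,h),\qquad (x,h)\in\R^{n-l}\times\R^l.
\]
For a non-empty set $B$ and a measure $\mu$ in $\R^n$, we abbreviate $B_{\V}:=\pi_{\V}(B)$ and $\mu_{\V}:=\pi_{\V\sharp}\mu$. The symbols $\Hd$, $\Bd$ and $\Pd$ stand for Hausdorff, upper box and packing dimension. The two main theorems of \cite{FO} are the following.

\begin{thm}\label{mainH}
If $B\subset\R^n$ is analytic and $\mH:=\sup_{V\in G}\Hd B_{\V}$, then $\Hd B_{\V}=\mH$ for $\gamma$ almost every $V\in G$.
\end{thm}

\begin{thm}\label{mainP}
Let $B\subset\R^n$.
\begin{enumerate}
\item[(i)] If $B$ is bounded and $\mB:=\sup_{V\in G}\Bd B_{\V}$, then the set
\[ E_{\mathrm B}:=\{V\in G:\Bd B_{\V}\neq\mB\} \]
is meagre and $\gamma$-null.
\item[(ii)] If $B$ is analytic, possibly unbounded, and $\mP:=\sup_{V\in G}\Pd B_{\V}$, then the set
\[ E_{\mathbf p}:=\{V\in G:\Pd B_{\V}\neq\mP\} \]
is meagre and $\gamma$-null.
\end{enumerate}
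\end{thm}

The proofs in \cite{FO} also yield bounds for the dimension of the exceptional sets in Theorem \ref{mainP}. These follow from our argument too, as we check in Appendix \ref{app}.

We write $a\lesssim b$ if $a\leq Cb$, where $C$ is independent of the scale and of the subspaces involved. The closed ball with centre $z$ and radius $r$ is $B(z,r)$. A set is analytic if it is a continuous image of a complete separable metric space.

\section{Acknowledgements}

Several ideas below are borrowed. The strategy of comparing a typical projection with a nearly extremal one, by lifting a measure or a separated set from the latter, is that of F\"assler and Orponen \cite{FO}; see also \cite{Or} for the plane. So is the use of horizontal slabs. The energy method for projections is due to R. Kaufman \cite{Ka}.

The closest work in technique is Falconer's capacity approach \cite{Fa} to box and packing dimensions, which treats the full Grassmannian. The quantity $\calE_r$, its use together with the Cauchy--Schwarz inequality, and a dyadic summation with logarithmic loss all appear in \cite[\S2.2]{Fa}. We do not need capacities or equilibrium measures.

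For compact sets, the argument of Lemma \ref{baire} is well known, see \cite[Lemma 2.8.1]{BP} and \cite[\S3]{Fa}. Running such an argument in a space parametrising an analytic set is a standard device in descriptive set theory, compare \cite{So}. Here it removes the need to find a compact subset with large projections.

\section{Proof for the Hausdorff dimension}

For a Borel probability measure $\nu$ on $\R^n$ and $r>0$, let
\[
\calE_r(\nu):=(\nu\times\nu)(\{(w,w'):|w-w'|\leq r\}).
\]
Our main lemma says that if \textbf{one} projection of $\mu$ is spread out at scale $r$, then $\calE_r(\mu_{\V})$ is small on average.

The reason is easy to see for vertical planes in $\R^3$. Two points can have $r$-close projections only if their heights differ by at most $r$. So, each point interacts only with a horizontal slab of thickness $2r$. The good projection maps this slab to a strip of width $2r$. If it gives mass at most $M$ to all $r$-balls, then the part of the slab within distance $R$ of our point has mass $\lesssim MR/r$. On the other hand, two points at horizontal distance $R$ have $r$-close projections with probability $\lesssim r/R$. Hence every dyadic value of $R$ contributes $\lesssim M$.

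In general, the last probability is given by the standard estimate
\begin{equation}\label{trans}
\gamma(\{V\in G:|\pi_Vx|\leq r\})\lesssim (r/|x|)^k,\qquad x\in\R^{n-l}\setminus\{0\},
\end{equation}
see \cite[Lemma 3.11]{Mat}. By invariance, the left hand side is just the normalised area of the $(r/|x|)$-neighbourhood of a subspace of codimension $k$ on the unit sphere.

\begin{lemma}\label{key}
Let $\mu$ be a Borel probability measure on $B(0,1)\subset\R^n$, and let $0<r\leq1/2$. Suppose that, for some $V_0\in G$, the measure $\mu_{\V_0}$ gives mass at most $M$ to every ball of diameter $r$. Then
\[
\int_G\calE_r(\mu_{\V})\,d\gamma(V)\lesssim M\log(1/r),
\]
with a constant depending only on $n$.
\end{lemma}

\begin{proof}
By Fubini's theorem, the integral equals $\iint p(z,z')\,d\mu(z')\,d\mu(z)$, where
\[
p(z,z'):=\gamma(\{V\in G:|\pi_{\V}(z-z')|\leq r\}).
\]
Fix $z=(x,h)\in B(0,1)$. Put $S_{-1}:=\emptyset$ and
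\[
S_j:=\{(x',h'):|x'-x|\leq2^jr,\ |h'-h|\leq r\},\qquad j\geq0.
\]
The set $\pi_{\V_0}(S_j)$ is the product of a $k$-dimensional ball of radius $2^jr$ and an $l$-dimensional ball of radius $r$. It can be covered by $\lesssim2^{jk}$ balls of diameter $r$, so
\[ \mu(S_j)\lesssim2^{jk}M. \]
For $z'\in S_j\setminus S_{j-1}$ we have $p(z,z')\lesssim2^{-jk}$: this is trivial for $j=0$, and follows from \eqref{trans} for $j\geq1$. Finally, $p(z,z')=0$ if $|h'-h|>r$, and all the remaining points $z'=(x',h')\in B(0,1)$ lie in $S_J$, where $J:=\lceil\log_2(2/r)\rceil$. Therefore
\[
\int p(z,z')\,d\mu(z')\lesssim\sum_{j=0}^J2^{-jk}\mu(S_j)\lesssim M\log(1/r).
\]
Integrating in $z$ completes the proof.
\end{proof}

To apply the lemma, we need three textbook facts, none of which concerns projections.
\begin{enumerate}
\item[(a)] \emph{Frostman's lemma} \cite[Appendix B]{BP}. If $A\subset\R^n$ is analytic and $\Hd A>s>0$, there is a Borel probability measure $\nu$, supported on a compact subset of $A$, with $\nu(B(w,r))\lesssim r^s$ for all $w\in\R^n$ and $r>0$.
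\item[(b)] \emph{The Jankov--von Neumann selection theorem} \cite[Theorems 18.1 and 21.10]{Ke}. If $B\subset\R^n$ is analytic and $f\colon\R^n\to\R^n$ is continuous, there is a map $g\colon f(B)\to B$ with $f\circ g=\mathrm{id}$ which is measurable for the completion of every finite Borel measure.
\item[(c)] \emph{The energy criterion} \cite[Theorem 8.7]{Mat}. If $\lambda$ is a compactly supported Borel probability measure with
\[ I_t(\lambda):=\iint|w-w'|^{-t}\,d\lambda(w)\,d\lambda(w')<\infty, \]
then $\Hd\spt\lambda\geq t$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{mainH}]
We may assume that $\mH>0$. Fix $0<t<s<\mH$, and choose $V_0\in G$ with $\Hd B_{\V_0}>s$. Apply (a) to the analytic set $B_{\V_0}$ to get $\nu$, and apply (b) with $f=\pi_{\V_0}$ to get $g$. By Lusin's theorem, after restricting $\nu$ to a compact set and renormalising, we may assume that $g$ is continuous on $\spt\nu$. Then $\mu:=g_{\sharp}\nu$ is supported on a compact subset of $B$, and $\mu_{\V_0}=\nu$. After a dilation, we may also assume that $\spt\mu\subset B(0,1)$.

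Now Lemma \ref{key} applies at every scale $r=2^{-j}$, $j\geq1$, with $M\lesssim2^{-js}$. Splitting the energy integral according to the dyadic size of $|w-w'|$, we obtain
\[
\int_GI_t(\mu_{\V})\,d\gamma(V)\lesssim1+\sum_{j\geq1}2^{jt}\int_G\calE_{2^{-j}}(\mu_{\V})\,d\gamma(V)\lesssim1+\sum_{j\geq1}j2^{j(t-s)}<\infty.
\]
Since $\spt\mu_{\V}\subset B_{\V}$, it follows from (c) that $\Hd B_{\V}\geq t$ for $\gamma$ almost every $V$. Let $t\nearrow\mH$ along a sequence.
\end{proof}

\section{Proofs for upper box and packing dimensions}

For a bounded set $A$, let $N(A,\delta)$ be the smallest number of closed balls of radius $\delta$ that cover $A$. Recall that
\[
\Bd A=\limsup_{\delta\to0}\frac{\log N(A,\delta)}{-\log\delta}.
\]
The packing dimension of an arbitrary set $A$ is the infimum of $\sup_j\Bd A_j$ over all countable covers of $A$ by bounded sets $A_j$. Thus $\Pd$ is countably stable, and $\Pd A\leq\Bd A=\Bd\overline{A}$ for bounded $A$.

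For upper box dimension, we apply Lemma \ref{key} to the uniform measure on a finite set. This bounds the measure of a whole neighbourhood of the bad directions, so the statements on measure and on category come out together. The passage to packing dimension is then purely topological.

\subsection{Proof of Theorem \ref{mainP} for upper box dimension}

We may assume that $B\subset B(0,1)$ and $\mB>0$. Fix $0<\sigma<s<\mB$, and write
\[
F_i:=\{V\in G:N(B_{\V},\delta)\leq\delta^{-\sigma}\text{ for all }0<\delta<1/i\},\qquad i\geq1.
\]
Then
\begin{equation}\label{cover}
\{V\in G:\Bd B_{\V}<\sigma\}\subset\bigcup_iF_i.
\end{equation}
Let $F_i(\delta)$ be the open $\delta$-neighbourhood of $F_i$ in $G$. We claim that, for each $i$,
\begin{equation}\label{nbhd}
\gamma(F_i(\delta))\leq\delta^{s-\sigma}\quad\text{for some arbitrarily small }\delta>0.
\end{equation}

Choose $V_0\in G$ and $s'$ with $s<s'<\Bd B_{\V_0}$. There are arbitrarily small $\delta<\min\{1/i,1/8\}$ with $N(B_{\V_0},4\delta)\geq\delta^{-s'}$; fix one. A maximal subset of $B_{\V_0}$ with mutual distances greater than $4\delta$ then has at least $\delta^{-s'}$ points. Pick one preimage in $B$ for each of these points, and let $\mu$ be the uniform probability measure on the chosen preimages. Lemma \ref{key} applies with $r=4\delta$ and $M=\delta^{s'}$.

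If $W\in F_i(\delta)$, then $B_{\W}$ lies in the $\delta$-neighbourhood of $B_{\V}$ for some $V\in F_i$. So, the finite set $\spt\mu_{\W}\subset B_{\W}$ can be partitioned into at most $\delta^{-\sigma}$ sets $A_j$ of diameter at most $4\delta$. By the Cauchy--Schwarz inequality,
\[
\calE_{4\delta}(\mu_{\W})\geq\sum_j\mu_{\W}(A_j)^2\geq\delta^{\sigma}.
\]
Integrating over $W\in F_i(\delta)$ and using the lemma gives
\[ \delta^{\sigma}\gamma(F_i(\delta))\lesssim\delta^{s'}\log(1/\delta). \]
Since $s'>s$, this proves \eqref{nbhd}.

By \eqref{nbhd}, the closure of $F_i$ is $\gamma$-null. It is then nowhere dense, because non-empty open subsets of $G$ have positive measure. Hence the sets in \eqref{cover} are meagre and $\gamma$-null. Taking the union over rational $\sigma\in(0,\mB)$, we see that the same is true of $E_{\mathrm B}$. \qed

\subsection{Proof of Theorem \ref{mainP} for packing dimension}

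The next lemma provides countably many test sets, which do not depend on the direction $V$.

\begin{lemma}\label{baire}
Let $B\subset\R^n$ be analytic, and suppose that $\Pd B_{\V_0}>s>0$ for some $V_0\in G$. Then there are countably many bounded sets $B^i\subset B$ such that $\Bd B^i_{\V_0}>s$ for every $i$, and
\[
\Pd B_{\V}\geq\inf_i\Bd B^i_{\V}\qquad\text{for every }V\in G.
\]
\end{lemma}

\begin{proof}
Write $B=f(X)$, where $X$ is a complete separable metric space and $f$ is continuous. Fix a countable base $\calU$ of open sets in $X$ whose images under $f$ are bounded. Call a set $A\subset X$ \emph{small} if $\Pd\pi_{\V_0}(f(A))\leq s$. The union $Z$ of all the small members of $\calU$ is small, while $X$ is not. So, $Y:=X\setminus Z$ is closed and non-empty. Let $U_i$ run through the members of $\calU$ which meet $Y$, and set
\[ B^i:=f(U_i\cap Y). \]
The set $U_i$ is not small, since it is not contained in $Z$. As $Z$ is small, $U_i\cap Y$ is not small either. Thus $\Bd B^i_{\V_0}\geq\Pd B^i_{\V_0}>s$.

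Now fix $V\in G$, and cover $B_{\V}$ by countably many bounded sets $A_j$. The closed sets $(\pi_{\V}\circ f)^{-1}(\overline{A_j})$ cover the complete space $Y$. By Baire's theorem, one of them contains some $U_i\cap Y$. For these indices, $B^i_{\V}\subset\overline{A_j}$, and so $\Bd A_j\geq\Bd B^i_{\V}$. This proves the second claim.
\end{proof}

To finish the proof of Theorem \ref{mainP}, we may assume that $\mP>0$. Fix $0<\sigma<s<\mP$, choose $V_0\in G$ with $\Pd B_{\V_0}>s$, and apply the lemma. Then
\begin{equation}\label{reduction}
\{V\in G:\Pd B_{\V}<\sigma\}\subset\bigcup_i\{V\in G:\Bd B^i_{\V}<\sigma\}.
\end{equation}
Since $\Bd B^i_{\V_0}>\sigma$, each set on the right is meagre and $\gamma$-null by part (i), applied to $B^i$. Taking the union over rational $\sigma\in(0,\mP)$ shows that $E_{\mathbf p}$ is meagre and $\gamma$-null. \qed

\appendix

\section{Dimension of the exceptional sets}\label{app}

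This section is not needed for Theorems \ref{mainH} and \ref{mainP}. It recovers the two quantitative estimates obtained in \cite[\S4]{FO}. Let $D:=(n-m)(m-l)$ be the dimension of $G$. The lower box dimension $\LBd$ is defined like $\Bd$, with $\liminf$ in place of $\limsup$. The modified lower box dimension $\MBd E$ is the infimum of $\sup_j\LBd E_j$ over all countable covers of $E$ by sets $E_j$.

\begin{proposition}
Under the respective hypotheses of Theorem \ref{mainP},
\begin{align*}
\MBd\{V\in G:\Bd B_{\V}<\sigma\}&\leq\max\{0,D+\sigma-\mB\},&0&\leq\sigma\leq\mB,\\
\MBd\{V\in G:\Pd B_{\V}<\sigma\}&\leq\max\{0,D+\sigma-\mP\},&0&\leq\sigma\leq\mP.
\end{align*}
\end{proposition}

\begin{proof}
The map $V\mapsto\pi_V$ identifies $G$ with a compact smooth $D$-dimensional manifold of matrices. So, for $0<\delta<1$, the space $G$ can be covered by $\lesssim\delta^{-D}$ open balls of radius $\delta$. In particular, both estimates are trivial at the endpoints of the range of $\sigma$. Moreover, all open $\delta$-balls in $G$ have the same measure by invariance, so this measure is $\gtrsim\delta^D$.

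Let $0<\sigma<s<\mB$, and let $F_i$ be as in \eqref{cover}. Take a maximal subset of $F_i$ with mutual distances greater than $2\delta$. The open $\delta$-balls around its points are disjoint and lie in $F_i(\delta)$. By \eqref{nbhd},
\[
N(F_i,2\delta)\lesssim\delta^{-D}\gamma(F_i(\delta))\leq\delta^{s-\sigma-D}
\]
for some arbitrarily small $\delta$. Hence $\LBd F_i\leq\max\{0,D+\sigma-s\}$. Using \eqref{cover} and letting $s\nearrow\mB$ gives the first estimate.

For the second, let $0<\sigma<s<\mP$, and apply the first estimate to the sets $B^i$ in \eqref{reduction}. Since $\MBd$ is countably stable, this gives the bound $\max\{0,D+\sigma-s\}$. Let $s\nearrow\mP$.
\end{proof}

\end{document}
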